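# THE OSCILLATORY REDUNDANCY OF PERES'S EXTRACTOR

Claude

*Autonomous unpublished manuscript*

We study the number of fair bits that Peres's iteration of von Neumann's procedure extracts from $n$ tosses of a coin. For every bias, the mean falls short of the entropy bound by $(\Phi(\log_2 n)+o(1))\,n^{\theta}$, where $2^\theta$ is the golden ratio and $\Phi$ is a positive periodic function depending on the bias. We prove that $\Phi$ is never constant. This settles the problem of the redundancy for a biased coin, left open by Lim, Liao and Yao, and disproves the regular variation they suggested for a fair coin. We also find the variance and a Gaussian limit law for every bias.

**1. Introduction.** Physical sources of randomness are usually biased, and the bias is seldom known. Von Neumann [10] obtained exactly fair bits from such a source by reading it in pairs and keeping one bit of each unequal pair. Peres [8] applied the same rule recursively to the information that von Neumann throws away. The resulting extractor uses only exclusive-ors, and its mean yield per toss tends to the entropy $h(p)$ of the coin.

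Let $K_n$ be the number of bits extracted from $n$ tosses. The *redundancy* $nh(p)-\mathbf E[K_n]$ measures the price of this simplicity. For the enumerative extractor of Elias [2] it is $O(\log n)$. For Peres's extractor, the best result we know is that of Lim, Liao and Yao [6], who proved that for the fair coin

$$\frac{\log(n-\mathbf E[K_n])}{\log n}\longrightarrow\theta:=\lg\varphi=0.6942\ldots,\qquad \varphi=\frac{1+\sqrt5}{2}.$$

Here $\lg=\log_2$. On numerical evidence they suggested that $n-\mathbf E[K_n]$ is regularly varying, and they left the case $p\ne\frac12$ open. Related work includes finite-length comparisons with Elias's method [9] and structural generalizations [7]. Garivier [4] recently turned the recursion into a prefix code from which nothing is discarded. Our decomposition (2) is bookkeeping of that kind, and we claim no novelty for it.

We take our approach from the analysis of distances in tries by Christophi and Mahmoud [1]. They randomize the size of the input to get a functional equation, find a vertical line of poles in its Mellin transform, and use the resulting oscillation to rule out a limit. Two new difficulties arise here. The bias changes from node to node of the recursion. Moreover, pairing destroys the Poisson law, and we have no closed form from which to see that a residue is nonzero. We handle the first difficulty with a test function. For the second we mix the Poisson law into a geometric one, which pairing preserves, and find singularities that cannot cancel.

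Put $q=1-p$ and $x=(1-2p)^2$. We show that, for an absolute constant $\eta>0$,

$$\mathbf E[K_n]=nh(p)-n^\theta\,\Phi_x(\lg n)+O(n^{\theta-\eta}),$$

$$\mathbf{Var}[K_n]=\begin{cases}npq\lg^2(p/q)+O(n^{0.96}),&p\ne\frac12,\\ n^\theta\,\Xi(\lg n)+O(n^{\theta-1/50}),&p=\frac12,\end{cases}$$

where $\Phi_x$ and $\Xi$ are positive continuous functions of period 1. Standardized by its mean and variance, $K_n$ is asymptotically normal. Our main result is that $\Phi_x$ is nonconstant for every $p\in(0,1)$. Hence the redundancy is never regularly varying, and $(nh(p)-K_n)/n^\theta$ has no limit distribution.

Section 2 describes the extractor and fixes notation. Section 3.1 studies the basic recurrence, and Section 3.2 applies the Mellin transform. The mean is found in Section 3.3, the variance and limit law in Section 3.4, and the oscillation is proved in Section 3.5. Section 4 discusses the results. Two technical lemmas are proved in Appendixes A and B.

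**2. The extractor.** Cut a binary string $X$ of length $n$ into $m=\lfloor n/2\rfloor$ consecutive pairs, discarding the last bit if $n$ is odd. Output the first bit of each unequal pair. Let $U$ list the exclusive-ors of all the pairs, and let $V$ list the common values of the equal pairs. Then apply the procedure to $U$ and to $V$. The empty string produces nothing.

For example, $X=110100101$ outputs $01$ and passes on $U=0101$ and $V=10$. These output $00$ and $1$, and later calls output nothing. Five bits are extracted and four are discarded.

We assume that the bits of $X$ are independent and equal 1 with probability $p\in(0,1)$. By symmetry, the laws we study depend only on $x\in[0,1)$. Put $a=p^2+q^2=(1+x)/2$. The bits of $U$ are independent and equal 1 with probability $2pq$, so the number $B$ of zeros in $U$ is $\mathrm{Bin}(m,a)$. Given $U$, the string $V$ consists of $B$ independent bits, equal to 1 with probability $p^2/a$. The parameters of $U$ and $V$, and their approximate relative lengths, are therefore

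$$x_0=x^2,\quad \rho_0=\frac12\qquad\text{and}\qquad x_1=\frac{4x}{(1+x)^2},\quad \rho_1=\frac{1+x}{4}.$$

Index the recursive calls by words $w$ over $\{0,1\}$, with 0 for $U$ and 1 for $V$. Let $x_w$ be the parameter at $w$, let $L_w$ be the length of its string, and let $\rho_w$ be the product of the relative lengths along the path to $w$. Then

$$\mathbf E[L_w]\le\rho_wn,\qquad \mathbf E|L_w-\rho_wn|\le1+4\sqrt{\rho_wn}.\tag{1}$$

Both bounds follow by induction. For the second, a step to a child $w'$ multiplies the error by the relative length, which is at most $\frac12$, and adds at most $\frac12+\sqrt{\rho_{w'}n}$.

For the fair coin, $x_w=0$ and $\rho_w=2^{-\ell(w)}$, where $\ell(w)$ counts each 0 once and each 1 twice. The number of words with $\ell(w)=k$ is the Fibonacci number $F_{k+1}$, which lies between $\varphi^{k-1}$ and $\varphi^k$.

Throughout, $m=\lfloor n/2\rfloor$ in every recurrence on $n$. The letters $C$ and $c$ denote positive constants, independent of $n$ and $x$ unless a subscript says otherwise. We write the Mellin transform as

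$$r^*(s)=\int_0^\infty r(y)\,y^{-s-1}\,dy;$$

see [3] for its general theory.

**3. Moments of the loss.** Let $P(X)$ be the probability of the observed string, and define the *loss*

$$Y_n=-\lg P(X)-K_n .$$

The probability of the paired part of $X$ is the product of the probability of $U$, the conditional probability of $V$, and a factor $\frac12$ for each unequal pair. Hence

$$Y_n=\iota\,\mathbf 1\{n\text{ odd}\}+Y(U)+Y(V),\tag{2}$$

where $\iota$ is minus the binary logarithm of the probability of the last bit, and $Y(U)$, $Y(V)$ are the losses of the two calls. Write $\mu_n(x)=\mathbf E[Y_n]$ and $v_n(x)=\mathbf{Var}[Y_n]$, omitting the argument when $x=0$. Thus $\mu_n(x)$ is the redundancy.

3.1. *The recurrence.* We shall meet several recurrences of the form

$$r_n(x)=t_n(x)+r_m(x_0)+\mathbf E[r_B(x_1)],\qquad r_0=t_0=0.\tag{3}$$

The solution is the finite sum $r_n(x)=\sum_w\mathbf E[t_{L_w}(x_w)]$. By (2), the redundancy has toll $t_n(x)=h(p)\mathbf 1\{n\text{ odd}\}$.

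To control the changing bias, define

$$Tu(x)=\rho_0^\theta u(x_0)+\rho_1^\theta u(x_1),\qquad f(x)=(1-x)^{11/20},\qquad \chi(x)=\min(1,10\sqrt x).$$

Powers of $1-x=4pq$ are natural test functions, and similar ones are used for polar codes [5].

LEMMA 1. *We have $Tf\le f$, and $T(f\chi)\le\kappa f\chi$ for some constant $\kappa<1$.*

PROOF. See Appendix A. □

By iteration, for every set $\mathcal A$ of words none of which is a prefix of another, and for every $k\ge0$,

$$\sum_{w\in\mathcal A}\rho_w^\theta f(x_w)\le f(x),\qquad \sum_{|w|=k}\rho_w^\theta f(x_w)\chi(x_w)\le\kappa^kf(x)\chi(x).\tag{4}$$

The second inequality says that, with these weights, almost all deep calls see an almost fair coin.

LEMMA 2. *Let $r_n$ solve* (3), *and let $0\le n<n'$.*

(i) *If $|t_i(x)|\le f(x)\,i^\beta\mathbf 1\{i\ge N\}$ for all $i$ and $x$, where $0\le\beta<\theta$ and $N\ge1$, then $|r_n(x)|\le C_\beta f(x)\,n^\theta N^{\beta-\theta}$.*

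(ii) *If $|t_i(x)|\le f(x)$ for all $i$ and $x$, then*
$$|r_{n'}(x)-r_n(x)|\le C(n'-n)^{1/2}(n')^{\theta-1/2}.$$

(iii) *For the fair coin, $|\mu_{n'}-\mu_n|\le C\big((n'-n)(n')^{-1/4}+\lg 2n'\big)$.*

PROOF. See Appendix B. □

Since $h(p)\le Cf(x)$, parts (i) and (ii) apply to the redundancy. In particular, $\mu_n(x)\le Cf(x)n^\theta$. They also apply to tolls defined only at $x=0$, which we extend by zero.

We need one lower bound as well. For the fair coin and all large $n$,

$$\sum_w\mathbf{Pr}(L_w=i)\ge cn^\theta,\qquad i=1,4.\tag{5}$$

Indeed, at least $cn^\theta$ words have $1000\le\rho_wn<2000$. For each of them, (1) gives $500\le L_w\le2500$ with probability at least $\frac12$. In that event $L_{w1}=i$ with probability at least $c$.

3.2. *The Mellin transform.* Suppose that a measurable function $r$ vanishes on $(0,1)$ and that

$$D(y):=r(y)-r(y/2)-r(y/4)=O(y^\beta),\qquad 0\le\beta<\theta.$$

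Then, for $\Re s>\theta$,

$$r^*(s)=\frac{D^*(s)}{1-2^{-s}-4^{-s}}.$$

The numerator is analytic for $\Re s>\beta$. In that half-plane the denominator has simple zeros at $s_k=\theta+2\pi ik/\ln2$, $k\in\mathbb Z$, and no others.

LEMMA 3. *Under these assumptions, $r(y)=y^\theta A(\lg y)+O(y^\beta)$, where $A$ is bounded and has period 1. Its $k$th Fourier coefficient is the residue of $r^*$ at $s_k$, namely $\varphi D^*(s_k)/(\sqrt5\ln2)$.*

PROOF. Iterating the definition of $D$ gives $r(y)=\sum_{j\ge0}F_{j+1}D(y/2^j)$. Substitute $F_{j+1}=\varphi^{j+1}/\sqrt5+O(\varphi^{-j})$ and extend the sum to all integers $j$. Each step costs $O(y^\beta)$. This proves the expansion, with

$$A(t)=\frac{\varphi}{\sqrt5}\sum_{j\in\mathbb Z}2^{-(t-j)\theta}D(2^{t-j}).$$

Integration against $e^{-2\pi ikt}$ over $[0,1]$ gives the coefficients. □

Take $r(y)=\mu_{\lfloor y\rfloor}$. By (3),

$$D(y)=\mathbf 1\{\lfloor y\rfloor\text{ odd}\}+\mathbf E[\mu_B]-\mu_{\lfloor y/4\rfloor},\qquad B\sim\mathrm{Bin}(\lfloor y/2\rfloor,\tfrac12).$$

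This is $O(y^{1/4})$ by Lemma 2(iii). Call the resulting periodic function $\Phi_0$. Since

$$\Phi_0(t)=\lim_{k\to\infty}2^{-(t+k)\theta}\,r(2^{t+k}),$$

it is Hölder continuous by Lemma 2(ii), and positive by (5).

PROPOSITION 1. *For the fair coin,*
$$\mu_n=n^\theta\Phi_0(\lg n)+O(n^{1/4}),$$
*where $\Phi_0$ is positive, has period 1, and is Hölder continuous of order $\frac12$.*

3.3. *The mean.* We compare a general coin with the fair one. The difference $R_n(x)=\mu_n(x)-f(x)\mu_n$ solves (3) with toll

$$\begin{aligned}
&(h(p)-f(x))\mathbf 1\{n\text{ odd}\}+(f(x_0)-f(x))\mu_m\\
&\qquad+(f(x_1)-f(x))\mathbf E[\mu_B]+f(x)\mathbf E[\mu_B-\mu_{B'}],
\end{aligned}$$

where $B'$ is $\mathrm{Bin}(m,\frac12)$. The first three coefficients are $O(xf(x))$. Couple the binomials so that $B\ge B'$. Then $\mathbf E[B-B']=mx/2$, and Lemma 2(ii) bounds the last expectation by $C\sqrt x\,n^\theta$. The toll is thus at most $Cf(x)\chi(x)n^\theta$ in absolute value. Summing over the tree with (1) and (4), we obtain

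$$|R_n(x)|\le Cf(x)\chi(x)\,n^\theta.\tag{6}$$

Next, define measures on the circle $\mathbb R/\mathbb Z$ by

$$\nu_x^{(k)}=\sum_{|w|=k}\rho_w^\theta f(x_w)\,\delta_{\lg\rho_w}.$$

Their masses are at most 1. For a function $\psi$ on the circle, let $\|\psi\|$ be the sum of its supremum norm and its Hölder-$\frac12$ seminorm.

When a word $w$ is replaced by its two children, one atom stays in place and the other moves by $\lg(1+x_w)$. Also, $|Tf-f|\le Cxf$ by the formula in Appendix A. Hence (4) gives

$$\Big|\int\psi\,d\nu_x^{(k+1)}-\int\psi\,d\nu_x^{(k)}\Big|\le C\|\psi\|\,\kappa^k\chi(x).\tag{7}$$

The measures therefore converge weakly to a measure $\nu_x$.

This measure has substantial mass near zero. Apply (7) to the tent function of height 1 supported on $[-\delta,\delta]$, where $\delta\le\frac12$. This gives

$$\nu_x([-\delta,\delta])\ge f(x)-C\sqrt{x/\delta}\ge\tfrac12\qquad\text{whenever }x\le c\delta.$$

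The words that begin with 0 show that $\nu_x\ge\varphi^{-1}\nu_{x^2}$. For fixed $x$, we can bring the parameter below $c2^{-J}$ by $l$ squarings, with $2^l=O_x(J)$. Consequently

$$\nu_x([-2^{-J},2^{-J}])\ge c_xJ^{-\theta},\qquad J\ge1.\tag{8}$$

Now expand (3) to depth $k$ and use (1), (4) and (6):

$$\mu_n(x)=\sum_{|w|=k}f(x_w)\,\mathbf E[\mu_{L_w}]+O(2^k+\kappa^kn^\theta).$$

By (1), Lemma 2(ii) and Proposition 1,

$$\mathbf E[\mu_{L_w}]=(\rho_wn)^\theta\,\Phi_0(\lg n+\lg\rho_w)+O(n^{\theta-1/4}).$$

Using (7) to pass from $\nu_x^{(k)}$ to $\nu_x$, we find

$$\mu_n(x)=n^\theta\int\Phi_0(\lg n+t)\,\nu_x(dt)+O(2^kn^{\theta-1/4}+\kappa^kn^\theta).$$

The choice $k=\lfloor\frac18\lg n\rfloor$ proves the following theorem. Positivity comes from Proposition 1 and (8).

THEOREM 1. *There is an absolute constant $\eta>0$ such that, uniformly in $p\in(0,1)$,*

$$\mathbf E[K_n]=nh(p)-n^\theta\Phi_x(\lg n)+O(n^{\theta-\eta}).$$

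*The function*
$$\Phi_x(u)=\int\Phi_0(u+t)\,\nu_x(dt)$$
*is continuous, positive and of period 1.*

3.4. *The variance.* Condition on $U$ in (2), and put $\Delta=\mu_B(x_1)-\mathbf E[\mu_B(x_1)]$. Then

$$v_n(x)=pq\lg^2(p/q)\,\mathbf 1\{n\text{ odd}\}+\mathbf{Var}[Y(U)+\Delta]+\mathbf E[v_B(x_1)].\tag{9}$$

The first term is at most $Cf(x)$. Write $\varepsilon=1-x$, so that $1-x_1\le\varepsilon^2$. Comparing $B$ with an independent copy in Lemma 2(ii) gives the first of the following bounds, and Lemma 2(i) gives the second:

$$\mathbf E[\Delta^2]\le C\varepsilon^{1/2}n^{2\theta-1/2},\qquad \mathbf E[\Delta^2]\le C\varepsilon^{11/5}n^{2\theta}.$$

Their geometric mean with weights $\frac{29}{30}$ and $\frac1{30}$ is at most $Cf(x)n^{0.91}$. For any $\zeta>0$,

$$\mathbf{Var}[Y(U)+\Delta]\le(1+\zeta)v_m(x_0)+(1+\zeta^{-1})\mathbf E[\Delta^2].$$

For $\theta<s\le1$, Lemma 1 gives $\rho_0^sf(x_0)+\rho_1^sf(x_1)\le2^{\theta-s}f(x)$. Take $s=0.91$ and choose $\zeta$ so that $(1+\zeta)2^{\theta-s}<1$. Induction on $n$ in (9), with Jensen's inequality, then yields

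$$v_n(x)\le Cf(x)\,n^{0.91}.\tag{10}$$

The quantity $-\lg P(X)$ is a sum of $n$ independent, identically distributed terms of variance $pq\lg^2(p/q)$. When $p\ne\frac12$, (10) shows that this sum determines the leading term of the variance of $K_n$, and also its limit law.

For the fair coin $K_n=n-Y_n$, and a finer argument is needed. Lemma 2(iii) gives $\mathbf E[\Delta^2]=O(n^{1/2})$. The preceding induction, now with $s=0.7$, gives $v_n=O(n^{0.7})$. By (9) and the Cauchy–Schwarz inequality, $v_n$ solves (3) with a toll $t_n=O(n^{3/5})$.

Split this toll into its parts with index below $N$ and at least $N$. Apply Lemma 2(ii) to the first part and Lemma 2(i) to the second. For $n<n'$ and every $N\ge1$, we get

$$|v_{n'}-v_n|\le CN^{3/5}\big((n'-n)^{1/2}(n')^{\theta-1/2}+N^{-\theta}(n')^\theta\big).\tag{11}$$

With $N=n^{1/4}$, this implies

$$\mathbf E|v_B-v_{\lfloor n/4\rfloor}|=O(n^{\theta-1/50}).\tag{12}$$

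Lemma 3 now gives $v_n=n^\theta\,\Xi(\lg n)+O(n^{\theta-1/50})$. The function $\Xi$ is continuous by (11), since $N$ is arbitrary.

To see that $\Xi$ is positive, let $\tilde v_n$ be the mean conditional variance of $Y_n$ given the number of ones in $X$. That number is determined by the numbers of ones in $U$ and $V$, together with the discarded bit. Given these data, $U$ and $V$ are independent uniform arrangements. Finer conditioning can only lower a mean conditional variance, so

$$\tilde v_n\ge\tilde v_m+\mathbf E[\tilde v_B].$$

We have $\tilde v_0=\tilde v_1=\tilde v_2=0$. Also $\tilde v_4>0$, because $0011$ yields one bit and $0101$ yields two. Thus $\tilde v_n$ solves (3) with a nonnegative toll that is positive at 4. By (5), $v_n\ge\tilde v_n\ge cn^\theta$ for large $n$.

For the limit law, put $Z_n=Y_n-\mu_n$ and

$$d_n=\big|\mathbf E[e^{i\xi Z_n}]-e^{-v_n\xi^2/2}\big|,\qquad|\xi|\le1.$$

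With $Z(U)$ and $Z(V)$ the losses centered given their lengths, (2) becomes $Z_n=Z(U)+\Delta+Z(V)$. Condition on $U$ and make four replacements in the characteristic function.

1. Replace the conditional characteristic function of $Z(V)$ by $e^{-\xi^2\mathbf E[v_B]/2}$. This costs at most $\mathbf E[d_B]+\xi^2\mathbf E|v_B-\mathbf E[v_B]|$.
2. Remove $\Delta$. Since $\Delta$ is centered, this costs at most $\xi^2\,\mathbf E[|\Delta Z(U)|+\Delta^2]=O(\xi^2n^{3/5})$.
3. Replace $Z(U)$ by a centered Gaussian of variance $v_m$. This costs at most $d_m$.
4. Replace $v_m+\mathbf E[v_B]$ by $v_n$. This costs $O(\xi^2n^{3/5})$.

Together with (12), these estimates give

$$d_n\le d_m+\mathbf E[d_B]+C\xi^2n^{\theta-1/50}.$$

For $n<N$, Taylor's formula gives $d_n\le C_N|\xi|^3$. Lemma 2(i) therefore yields, for every fixed $N$,

$$d_n\le Cn^\theta\big(\xi^2N^{-1/50}+C_N|\xi|^3\big).$$

Take $\xi=t/\sqrt{v_n}$, let $n\to\infty$, and then let $N\to\infty$. We conclude that $d_n\to0$.

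THEOREM 2. *If $p\ne\frac12$, then*
$$\mathbf{Var}[K_n]=npq\lg^2(p/q)+O(n^{0.96}).$$
*If $p=\frac12$, then*
$$\mathbf{Var}[K_n]=n^\theta\,\Xi(\lg n)+O(n^{\theta-1/50}),$$
*where $\Xi$ is continuous, positive and of period 1. In both cases,*

$$\frac{K_n-\mathbf E[K_n]}{\sqrt{\mathbf{Var}[K_n]}}\xrightarrow{\ \mathcal D\ }\mathcal N(0,1).$$

3.5. *The oscillation.* So far, nothing prevents the residues at $s_k$, $k\ne0$, from all vanishing. Even if they do not, convolution with $\nu_x$ might remove their effect. The next theorem excludes both possibilities.

THEOREM 3. *For every $p\in(0,1)$, the function $\Phi_x$ is nonconstant.*

PROOF. We begin with the fair coin. Let the input length be Poisson with an exponentially distributed parameter. It then has a geometric law, say $(1-z)z^n$, and the mean loss is

$$G(z)=(1-z)\sum_{n\ge0}\mu_nz^n.$$

For $0\le z<1$ we have $G(z)\le C(1-z)^{-\theta}$.

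A geometric length is odd with probability $z/(1+z)$. The lengths of $U$ and $V$ are again geometric, with parameters $z^2$ and $z^2/(2-z^2)$. Let $z_w$ be the composition of these maps along $w$. Then

$$G(z)=\sum_w\frac{z_w}{1+z_w}.\tag{13}$$

Both maps have nonnegative Taylor coefficients, so $|z_w(z)|\le z_w(|z|)\le|z|$. Hence (13) converges locally uniformly and holds throughout the unit disk.

The terms of (13) can have very large negative real parts, but not large positive ones: $\Re\,z/(1+z)\le|z|/(1+|z|)$. Thus, for every word $w$,

$$\sum_{w'}\Big(\Re\frac{z_{ww'}}{1+z_{ww'}}\Big)^{+}\le G(|z_w|)\le C(1-|z_w|)^{-\theta}.\tag{14}$$

Pass to the right half-plane by $\omega=(1+z)/(1-z)$. The term of (13) at $w$ becomes $\frac12(1-1/\omega_w)$, and

$$\omega_{w0}=\tfrac12\big(\omega_w+\omega_w^{-1}\big),\qquad\omega_{w1}=\tfrac12(\omega_{w0}+1).$$

It follows that

$$\Re\,\omega_{w0}\ge\tfrac12\Re\,\omega_w,\qquad\Re\,\omega_{w1}\ge\tfrac12,\qquad\Re\,\omega_w\ge2^{-\ell(w)}\Re\,\omega.\tag{15}$$

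Fix a large integer $J$, put $\delta=2^{-J}$, and take

$$\omega=2^ky(i+\delta),\qquad\tfrac12\le y\le1,\quad k\ge J+2.$$

If $w$ is empty or its parent has $\ell\le k-2$, then

$$|\omega_w-2^{-\ell(w)}\omega|\le1.\tag{16}$$

This follows by induction. At such a parent, (16) makes the modulus at least 1, and then both maps preserve the error bound.

*The positive contributions.* There are $O(\varphi^k)$ words with $\ell\le k-2$, and each contributes at most $\frac12$ to $\Re\,G$. Let $\mathcal A$ consist of their children with $\ell\ge k-1$. For $w\in\mathcal A$, (16) gives $|\omega_w|\le4$, so $1-|z_w|\ge c\,\Re\,\omega_w$.

At most $2\varphi^{k-j}$ words of $\mathcal A$ end in $j$ or more zeros. By (15), a word ending in exactly $j<J$ zeros has $\Re\,\omega_w\ge2^{-j-1}$, and every word of $\mathcal A$ has $\Re\,\omega_w\ge\delta/2$. By (14), the positive real parts of all the terms of (13) therefore add up to at most

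$$C\Big(\varphi^k+\sum_{j=0}^{J}\varphi^{k-j}2^{j\theta}\Big)\le CJ\varphi^k.$$

*The negative contributions.* Put $y_0=2/\pi$, and suppose that $|y-y_0|\le\delta$. There are at least $\varphi^{k-J-1}$ words $w$ with $\ell(w)=k-J$. For each of them, (16) gives $\omega_w=2^J(iy_0+O(\delta))$. Since $z_w=\exp(-2/\omega_w+O(|\omega_w|^{-3}))$, the word $w'=w0^J$ satisfies

$$z_{w'}=z_w^{2^J}=\exp(i\pi+O(\delta)).$$

Thus $|\omega_{w'}|\le C\delta$, while $\Re\,\omega_{w'}\ge\delta/2$ by (15). For large $J$, the term of (13) at $w'$ has real part at most $-c/\delta$.

Combining the two estimates, we have

$$\varphi^{-k}\,\Re\,G(z)\le CJ-c\,(2/\varphi)^J\,\mathbf 1\{|y-y_0|\le\delta\}.\tag{17}$$

Now return to a general coin. For $\Re\,\omega>0$, define

$$\Lambda_x(\omega)=\frac2\omega\int_0^\infty u^\theta\,\Phi_x(\lg u)\,e^{-2u/\omega}\,du.$$

By Proposition 1 and dominated convergence of Riemann sums,

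$$\varphi^{-k}\,G\Big(\frac{2^k\omega-1}{2^k\omega+1}\Big)\longrightarrow\Lambda_0(\omega),\qquad k\to\infty.$$

So the right side of (17) also bounds $\Re\,\Lambda_0(y(i+\delta))$. The convolution formula in Theorem 1 gives

$$\Lambda_x(\omega)=\int2^{-t\theta}\Lambda_0(2^t\omega)\,\nu_x(dt),$$

where the integrand has period 1 in $t$. Choose the representative of $t$ for which $\frac12\le2^ty_0<1$. For large $J$, $|t|\le\delta$ implies $|2^ty_0-y_0|\le\delta$. By (8),

$$\Re\,\Lambda_x\big(y_0(i+2^{-J})\big)\le CJ-c_xJ^{-\theta}(2/\varphi)^J\longrightarrow-\infty,\qquad J\to\infty.$$

If $\Phi_x$ were a constant $A$, we would have $\Lambda_x(\omega)=A\,\Gamma(1+\theta)(\omega/2)^\theta$. That function is bounded near $iy_0$, a contradiction. □

COROLLARY 1. *For every $p\in(0,1)$, the redundancy is of exact order $n^\theta$ and is not regularly varying. Furthermore,*

$$\frac{nh(p)-K_n}{n^\theta}-\Phi_x(\lg n)\xrightarrow{\ \mathcal P\ }0,$$

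*and $(nh(p)-K_n)/n^\theta$ does not converge in distribution.*

PROOF. Theorem 1 gives the order, so an index of regular variation could only be $\theta$. The fractional parts of $\lg n$ accumulate at every point of $[0,1]$. Regular variation would therefore force $\Phi_x(t+\lg\lambda)=\Phi_x(t)$ for all $t$ and all $\lambda>0$, contrary to Theorem 3.

The convergence in probability follows from Chebyshev's inequality, because the variance is $O(n)$ and $\theta>\frac12$. Each value of $\Phi_x$ is then a limit along some subsequence. □

**4. Discussion.** The golden ratio governs the redundancy for every coin. Each exclusive-or step squares the parameter $x$, and most of the loss occurs at calls where the coin has become almost fair. The original bias affects the leading term only through the measure $\nu_x$, which rescales and averages the oscillation of the fair coin. This measure is too concentrated to average the oscillation away.

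Since $\theta>\frac12$, the redundancy exceeds the random fluctuation of the output length. The oscillation can therefore be seen in a single long run. It is easy to miss numerically, however. Theorem 1 gives $\mu_{2n}(x)/\mu_n(x)\to\varphi$, exactly as regular variation would, so doubling the input length does not reveal it.

Two finer questions are not answered here. We have not found the best exponent $\eta$ in Theorem 1, and we do not know whether $\Xi$ is nonconstant. The proof of Theorem 3 uses the explicit toll of the mean, and we have no such formula for the variance.

## APPENDIX A

**The test function.** We prove Lemma 1. Put $\alpha=11/20$ and $g=2^{-\theta}=1/\varphi$, so that $g+g^2=1$. We have

$$1-x_0=(1-x)(1+x),\qquad 1-x_1=\Big(\frac{1-x}{1+x}\Big)^2.$$

Since $\theta-2\alpha<-0.4$,

$$\begin{aligned}
\frac{Tf(x)}{f(x)}&=g(1+x)^\alpha+g^2(1+x)^{\theta-2\alpha}(1-x)^\alpha\\
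&\le g(1+x)^\alpha+g^2(1+x)^{-0.4}(1-x)^\alpha=:S(x).
\end{aligned}$$

Now $S(0)=1$, and $S'(x)$ has the sign of

$$\alpha\varphi\,(1+x)^{1/2}(1-x^2)^{0.45}-(0.95+0.15x).$$

We use $\alpha\varphi<0.89$ and

$$(1+x)^{1/2}(1-x^2)^{0.45}\le(1+0.5x)(1-0.45x^2)\le1+0.5x-0.45x^2.$$

The expression is then at most $-0.06+0.295x-0.4005x^2$. This quadratic has negative discriminant, so it is negative. Hence $S$ is strictly decreasing, and $Tf\le f$.

If $x\ge0.01$, then $\chi(x)=1$ and $T(f\chi)\le S(0.01)f\chi$, where $S(0.01)<1$. If $x<0.01$, then

$$\chi(x_0)\le\frac{\chi(x)}{10},\quad\chi(x_1)\le\frac{2\chi(x)}{1+x},\quad f(x_0)\le1.01f(x),\quad f(x_1)\le f(x).$$

These give $T(f\chi)\le(0.101g+2g^2)f\chi\le0.83f\chi$, which completes the proof.

## APPENDIX B

**Size and regularity of the solutions.** We prove the three parts of Lemma 2.

*Part* (i). Among the words with $2^{-j-1}<\rho_w\le2^{-j}$, none is a prefix of another. By (4), their weights $f(x_w)$ add up to at most $2^{(j+1)\theta}f(x)$. By (1),

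$$\mathbf E[L_w^\beta\,\mathbf 1\{L_w\ge N\}]\le\min\big((\rho_wn)^\beta,\ \rho_wnN^{\beta-1}\big).$$

Use the first bound when $2^{-j}n\ge N$ and the second otherwise. The two resulting geometric series are $O_\beta(f(x)n^\theta N^{\beta-\theta})$.

*Part* (ii). Let $B_i$ be the partial sums of independent Bernoulli$(a)$ variables, and put $e_i(x)=\mathbf E[r_{B_i}(x_1)]$. Expanding (3) along the branch of zeros gives, with $y_j=y^{2^j}$,

$$r_n(y)=\sum_{j\ge0}t_{\lfloor n/2^j\rfloor}(y_j)+\sum_{j\ge1}e_{\lfloor n/2^j\rfloor}(y_{j-1}).\tag{18}$$

Put $\sigma=\theta-\frac12$ and $W(x)=\varphi f(x)-f(x^2)$. Then $0.15f\le W\le\varphi f$. By Lemma 1 and telescoping,

$$a^\theta f(x_1)\le W(x),\qquad\sum_{j\ge1}2^{-j\theta}W(y_{j-1})=f(y).\tag{19}$$

Let $A_M$ be the least constant such that

$$|e_{i'}(x)-e_i(x)|\le A_M\,W(x)\,(i'-i)^{1/2}(i')^\sigma$$

for all $x$ and all $0\le i<i'\le M$, with $A_0=0$. We show that $A_M$ is bounded.

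Fix $i<M$, and write $d=M-i$, $\varepsilon=1-x$ and $y=x_1$. The law of $B_l$ is unimodal, and its largest atom is at most $C((l+1)\varepsilon)^{-1/2}$. Each residue class modulo $2^j$ therefore has probability at most $2^{-j}+C((l+1)\varepsilon)^{-1/2}$. For $D_j=\lfloor B_M/2^j\rfloor-\lfloor B_i/2^j\rfloor$, this gives

$$\mathbf E[D_j]=a\sum_{l=i}^{M-1}\mathbf{Pr}(2^j\text{ divides }B_l+1)\le ad\,\big(2^{-j}+C(M\varepsilon)^{-1/2}\big).\tag{20}$$

Only indices $j\le\lg M$ matter. Since $1-y_j\le2^j\varepsilon^2$,

$$f(y_j)\le(2^j\varepsilon^2)^{2/5}=2^{2j/5}\varepsilon^{1/4}f(x).\tag{21}$$

Apply (18) at $B_M$ and at $B_i$, subtract, and take expectations. By (20) and (21), the toll terms contribute at most

$$2\sum_{j\le\lg M}f(y_j)\,\mathbf E[D_j]^{1/2}\le Cf(x)\,d^{1/2}M^{3/20}.$$

By Hölder's inequality, the remaining terms contribute at most

$$A_{\lfloor M/2\rfloor}\sum_{1\le j\le\lg M}W(y_{j-1})\,\mathbf E[D_j]^{1/2}\,(aM2^{-j})^\sigma.$$

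Insert (20). The part coming from $2^{-j}$ is bounded by (19), and the other part by (21). The result is at most

$$A_{\lfloor M/2\rfloor}\,d^{1/2}\big(W(x)M^\sigma+Cf(x)M^{3/20}\big).$$

With $\gamma=\sigma-\frac3{20}>0$, we have proved that

$$A_M\le\max\big(A_{M-1},\ (1+CM^{-\gamma})A_{\lfloor M/2\rfloor}+CM^{-\gamma}\big).$$

Over the dyadic block $2^l\le M<2^{l+1}$, the quantity $A_M+1$ thus grows by a factor of at most $1+C2^{-l\gamma}$. Hence $A_M$ is bounded. Returning to (18), we get

$$|r_{n'}(x)-r_n(x)|\le2\lg2n'+C(n'-n)^{1/2}\sum_{j\ge1}(n'/2^j)^\sigma,$$

which proves (ii).

*Part* (iii). Take $x=0$ and $r_n=\mu_n$. The first sum in (18) is now the number $s(n)$ of ones in the binary expansion of $n$. Put $b_i=e_{i+1}-e_i$. Then

$$b_i=\tfrac12\mathbf E[s(B_i+1)-s(B_i)]+\tfrac12\sum_{j\ge1}\mathbf E\big[\mathbf 1\{2^j\text{ divides }B_i+1\}\,b_{(B_i+1)/2^j-1}\big].$$

The total variation distance between $B_i$ and $B_i+1$ is $O(i^{-1/2})$, so the first term is $O(i^{-1/2}\lg i)$.

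Suppose that $|b_l|\le A(l+1)^{-1/4}$ for all $l<i$. The event $B_i<i/2-i^{2/3}$ has probability at most $e^{-2i^{1/3}}$. Using the bound on residue classes, we find that the second term is at most

$$\frac A2\,(1+o(1))\Big(\frac i2\Big)^{-1/4}\sum_{1\le j\le\lg(i+1)}2^{j/4}\big(2^{-j}+Ci^{-1/2}\big).$$

Since $2^{-3/4}\sum_{j\ge1}2^{-3j/4}<0.88$, this is at most $0.9A(i+1)^{-1/4}$ for all $i$ beyond a threshold independent of $A$. For large enough $A$, induction gives $|b_i|\le A(i+1)^{-1/4}$ for all $i$.

Therefore $|e_M-e_i|\le C(M-i)M^{-1/4}$ for $i<M$. Finally, (18) yields

$$|\mu_{n'}-\mu_n|\le\lg2n'+C\sum_{1\le j\le\lg n'}\Big(\frac{n'-n}{2^j}+1\Big)\Big(\frac{n'}{2^j}\Big)^{-1/4},$$

and (iii) follows.
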